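\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand\qbin[2]{\left[\begin{matrix} #1 \\ #2 \end{matrix}\right]_q}
\newcommand\FF{\mathbb{F}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Aff{\mathbb{A}}
\newcommand\OO{\mathcal{O}}
\newcommand\Symm{\mathfrak{S}}
\newcommand\one{\mathbf{1}}
\newcommand\rk{\operatorname{rk}}
\newcommand\ct{\operatorname{ct}}
\newcommand\Cl{\operatorname{Cl}}
\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Br{\operatorname{Br}}
\newcommand\St{\operatorname{St}}
\newcommand\llambda{{\underline{\lambda}}}
\newcommand\nnu{{\underline{\nu}}}
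\newcommand\normchi{\widetilde{\chi}}
\newcommand\HL{\widetilde{H}}

\begin{document}

\title{Reflection factorizations of arbitrary elements of $GL_n(\FF_q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The factorizations of an arbitrary element of $GL_n(\FF_q)$ into any number of reflections are counted, with or without prescribed determinants. The same is done for factors with any prescribed fixed space dimensions. For a regular semisimple element, the number of shortest factorizations is a classical Hurwitz series evaluated at $\log q$, and this leads to a $q$-analogue of Hurwitz's genus zero formula. The conjecture of Lewis, Reiner and Stanton on Hurwitz orbits for Singer cycles is proved for shortest factorizations when $n$ is prime, and is shown to fail for longer factorizations in $GL_2(\FF_4)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

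Fix a permutation in $\Symm_r$ of cycle type $\mu=(\mu_1,\ldots,\mu_m)$. Let $t(\mu,k)$ count its ordered factorizations into $k$ transpositions, and let $t^\circ(\mu,k)$ count those whose factors generate a transitive subgroup. The following two formulas are classical.

\begin{theorem*}[Hurwitz \cite{Hurwitz}; see \cite{GJ}]
The number $t^\circ(\mu,k)$ vanishes for $k<r+m-2$, and
\begin{equation}\label{Hurwitz-formula}
t^\circ(\mu,r+m-2)=(r+m-2)!\; r^{m-3}\prod_{j=1}^m\frac{\mu_j^{\mu_j}}{(\mu_j-1)!}.
\end{equation}
\end{theorem*}

\begin{theorem*}[Jackson \cite{Jackson}]
For an $r$-cycle,
\begin{equation}\label{Jackson-formula}
\sum_{k\ge0}t((r),k)\frac{u^k}{k!}=\frac1{r!}\left(e^{ur/2}-e^{-ur/2}\right)^{r-1}.
\end{equation}
\end{theorem*}

Now let $V=\FF_q^n$ and $GL_n=GL_n(\FF_q)$. The \emph{rank} $\rk(g)$ of $g\in GL_n$ will mean the codimension of its fixed space $V^g$, and a \emph{reflection} is an element of rank one. Write $t_q(g,\ell)$ for the number of ordered factorizations of $g$ into $\ell$ reflections, and put $[n]_q=(q^n-1)/(q-1)$. A \emph{Singer cycle} is a generator of a subgroup $\FF_{q^n}^\times\subset GL_n$.

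\begin{theorem*}[Lewis--Reiner--Stanton \cite{LRS}]
For $n\ge2$, a Singer cycle $c$ has $t_q(c,n)=(q^n-1)^{n-1}$. Each sequence of determinants with product $\det(c)$ occurs in $[n]_q^{n-1}$ of these factorizations.
\end{theorem*}

The same paper counts the factorizations of $c$ of every length. Huang, Lewis and Reiner \cite{HLR} and Lewis and Morales \cite{LM} passed to factors of arbitrary rank and to all elements with irreducible characteristic polynomial. Lewis and Vinroot \cite{LV} treated Singer cycles in other linear groups and in unitary groups. In all of these works the element being factored acts irreducibly on $V$. Our first aim is to remove that hypothesis. Related point counts for character varieties are discussed in Section~\ref{character-varieties}.

We use the notation of \cite{Macdonald} for symmetric functions. For a partition $\lambda$, let $f^\lambda$ be its number of standard tableaux, let $\ct(a)=j-i$ be the content of its cell $a=(i,j)$, and let $\ct(\lambda)=\sum_{a\in\lambda}\ct(a)$. Let $\rho$ be the ring homomorphism given by
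\begin{equation}\label{rho}
\rho(p_k)=\frac{(-1)^{k-1}}{q^k-1},\qquad\text{so that}\qquad
\rho(s_\lambda)=\frac{q^{n(\lambda)}}{\prod_{a\in\lambda}(q^{h(a)}-1)},
\end{equation}
where $h(a)$ is the hook length. Up to the sign $(-1)^{|\lambda|}$, this is the principal specialization. Let $\HL_\mu(q)=\sum_\lambda q^{n(\mu)}K_{\lambda\mu}(q^{-1})s_\lambda$ be the modified Hall--Littlewood function, regarded as a polynomial in $p_1,p_2,\ldots$.

An element $g$ makes $V$ into a module $\bigoplus_\varphi\bigoplus_j\FF_q[x]/(\varphi^{\mu_j(\varphi)})$. Here $\varphi$ runs over the monic irreducible polynomials and each $\mu(\varphi)$ is a partition. Writing $d=\deg\varphi$, and $[\,\cdot\,]$ for an indicator, define
\[
F_g=\prod_\varphi\HL_{\mu(\varphi)}(q^d)\Big|_{p_k\mapsto p_{dk}},
\qquad
A_g=\prod_\varphi\HL_{\mu(\varphi)}(q^d)\Big|_{p_k\mapsto p_{dk}-\rho(p_{dk})-(-1)^k[\varphi=x-1]}.
\]
Finally, let $\bar g$ be the map induced by $g$ on $V/V^g$.

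\begin{theorem}\label{shortest}
Every $g\in GL_n$ of rank $r$ has
\[
t_q(g,r)=q^{\binom r2}\sum_{\lambda\vdash r}f^\lambda\, q^{\ct(\lambda)}\,\langle F_{\bar g},s_\lambda\rangle .
\]
If the characteristic polynomial of $\bar g$ is squarefree, with irreducible factors of degrees $\mu_1,\ldots,\mu_m$, then
\begin{equation}\label{log-q}
t_q(g,r)=r!\,q^{\binom r2}\sum_{k\ge0}t(\mu,k)\frac{(\log q)^k}{k!}.
\end{equation}
\end{theorem}

Thus $(q^n-1)^{n-1}$ is, up to normalization, the value of Jackson's series \eqref{Jackson-formula} at $u=\log q$.

\begin{theorem}\label{all-lengths}
For every $g\in GL_n$ and every $\ell\ge0$,
\[
t_q(g,\ell)=q^{-\binom n2}\sum_{|\lambda|\le n}\langle A_g,s_\lambda\rangle\,\rho(s_\lambda)
\Big((q^n-q^{n-1})\sum_{a\in\lambda}q^{\ct(a)}-[n]_q\Big)^{\ell}.
\]
\end{theorem}

Both theorems come from a statement in which the rank and determinant of each factor are prescribed. Fix a subgroup $D$ of $\FF_q^\times$, and let $\Gamma$ be the group of characters of $\FF_q^\times$ that are trivial on $D$. Take an alphabet $X_U$ for each $U\in\Gamma$. For a family $\llambda=(\lambda(U))_{U\in\Gamma}$ of partitions, put $s_\llambda=\prod_U s_{\lambda(U)}(X_U)$, and let $\langle\,,\rangle$ be the bilinear form for which these products are orthonormal. Extend $|\cdot|$ and $\ct$ additively to families, and $\rho$ multiplicatively. With $\delta_\varphi=(-1)^d\varphi(0)$, define $F^\Gamma_g$ and $A^\Gamma_g$ in the same way as $F_g$ and $A_g$, using the respective substitutions
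\[
p_k\mapsto\sum_{U\in\Gamma}U(\delta_\varphi)^k\,p_{dk}(X_U),
\qquad
p_k\mapsto\sum_{U\in\Gamma}U(\delta_\varphi)^k\big(p_{dk}(X_U)-\rho(p_{dk})\big)-(-1)^k[\varphi=x-1].
\]
Set $s^*_\nu(\lambda)=\rho(s_{\lambda/\nu})/\rho(s_\lambda)$, and
\[
\omega_{r,\alpha}(\llambda)=\frac1{|\Gamma|}\sum_{U\in\Gamma}U(\alpha)^{-1}
\sum_{j=0}^r(-1)^{r-j}q^{\binom{r-j}2+\binom j2+j(n-j)}\qbin{n-j}{r-j}s^*_{(j)}(\lambda(U)).
\]

\begin{theorem}\label{general}
Let $g\in GL_n$, let $0\le r_1,\ldots,r_\ell\le n$, and let $\alpha_1,\ldots,\alpha_\ell\in\FF_q^\times$. The number of factorizations $g=t_1\cdots t_\ell$ with $\rk(t_i)=r_i$ and $\det(t_i)\in\alpha_iD$ is
\begin{equation}\label{general-formula}
q^{-\binom n2}\sum_{|\llambda|\le n}\langle A^\Gamma_g,s_\llambda\rangle\,\rho(s_\llambda)\prod_{i=1}^\ell\omega_{r_i,\alpha_i}(\llambda).
\end{equation}
When $\sum_i r_i$ equals $r=\rk(g)$, this number is also
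\begin{equation}\label{general-shortest}
q^{\binom r2-2\sum_i\binom{r_i}2}\sum_{|\llambda|=r}q^{\ct(\llambda)}\langle F^\Gamma_{\bar g},s_\llambda\rangle\,\langle s_\llambda,H\rangle,
\qquad\text{where}\quad
H=\prod_{i=1}^\ell\Big(\frac1{|\Gamma|}\sum_{U\in\Gamma}U(\alpha_i)^{-1}h_{r_i}(X_U)\Big).
\end{equation}
\end{theorem}

For generic determinants, only the transitive factorizations in $\Symm_r$ contribute.

\begin{theorem}\label{q-Hurwitz}
Let $g$ have rank $r\ge1$, and suppose that $\bar g$ has squarefree characteristic polynomial, with irreducible factors $\varphi_1,\ldots,\varphi_m$ of degrees $\mu_1,\ldots,\mu_m$. Let $\alpha_1\cdots\alpha_r=\det(g)$. Assume that $\prod_{i\in I}\alpha_i\ne\prod_{j\in J}\delta_{\varphi_j}$ whenever $0<|I|=\sum_{j\in J}\mu_j<r$. Then the number of reflection factorizations $g=t_1\cdots t_r$ with $\det(t_i)=\alpha_i$ is
\begin{equation}\label{q-Hurwitz-formula}
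\frac{r!\,q^{\binom r2}}{(q-1)^{r-1}}\sum_{k\ge0}t^\circ(\mu,k)\frac{(\log q)^k}{k!}.
\end{equation}
\end{theorem}

This is a $q$-analogue of \eqref{Hurwitz-formula}: after division by $r!\,(q-1)^{m-1}$, the expression \eqref{q-Hurwitz-formula} tends to $r^{m-3}\prod_j\mu_j^{\mu_j}/(\mu_j-1)!$ as $q\to1$. For $m=1$ the assumption is empty and the count is $[r]_q^{r-1}$. Equation~\eqref{nongeneric} below covers the non-generic determinants.

Our second aim is to determine how the factorizations of a Singer cycle fall into orbits. The braid group $\Br_\ell$ acts on factorizations of length $\ell$ by the \emph{Hurwitz moves} $(t_i,t_{i+1})\mapsto(t_{i+1},t_{i+1}^{-1}t_it_{i+1})$. Lewis, Reiner and Stanton conjectured that, for a Singer cycle, the multiset of determinants is the only invariant of this action \cite[Conjecture 6.1]{LRS}. They proved this for $n=\ell=2$ and checked finitely many other cases.

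\begin{theorem}\label{orbits}
Let $c$ be a Singer cycle in $GL_n(\FF_q)$, with $n\ge2$.
\begin{enumerate}
\item[(i)] The factorizations of $c$ into $n$ reflections with a given sequence of determinants form at most
$\prod_{j=1}^{n-1}[\gcd(j,n)]_q$
orbits under the pure braid group. In particular, if $n$ is prime, then for every $q$ two shortest reflection factorizations of $c$ lie in one Hurwitz orbit exactly when their multisets of determinants agree.
\item[(ii)] For $n=2$ and $q=4$, the conjecture is false for every length $\ell\ge3$.
\end{enumerate}
\end{theorem}

For composite $n$ we obtain only the bound in (i), and do not settle transitivity.

Sections~\ref{approach} and~\ref{review} recall the character method and the characters of $GL_n$. Section~\ref{values} computes the values that we need. Its main point is that all the cuspidal characters outside $\Gamma$ can be summed out at once, without knowing any of their values. Theorems~\ref{shortest}--\ref{q-Hurwitz} are proved in Section~\ref{proofs}, and Theorem~\ref{orbits} in Section~\ref{orbit-proofs}. Section~\ref{remarks} contains remarks and questions.

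\section{Counting factorizations with characters}\label{approach}

For an irreducible character $\chi$ of a finite group $G$, extend $\normchi=\chi/\chi(1)$ linearly to $\CC G$. We use the formula of Frobenius in the following form, which is \cite[Proposition 2.2]{LRS} applied to $g^{-1}$.

\begin{proposition}\label{Frobenius}
Let $C_1,\ldots,C_\ell\subset G$ be stable under conjugation, and let $Z_i=\sum_{t\in C_i}t^{-1}$. The number of factorizations $g=t_1\cdots t_\ell$ with $t_i\in C_i$ is
\[
\sum_\chi\frac{\chi(1)}{|G|}\,\chi(g)\,\normchi(Z_1)\cdots\normchi(Z_\ell).
\]
For arbitrary central elements $Z_i$ of $\CC G$, this sum is the coefficient of $g^{-1}$ in $Z_\ell\cdots Z_1$.
\end{proposition}

\section{Review of the characters of $GL_n(\FF_q)$}\label{review}

\subsection{The induction ring}
Let $\Cl$ be the direct sum over $n\ge0$ of the spaces of class functions on $GL_n$. Parabolic induction makes it a commutative graded ring, with product
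\begin{equation}\label{product}
(\psi_1*\psi_2)(g)=\sum_{W}\psi_1(g|_W)\,\psi_2(g|_{V/W}),
\end{equation}
where $W$ runs over the $g$-stable subspaces of $V$. We also allow infinite sums with finitely many terms in each degree.

We use the following theorem of Green \cite{Green}; see \cite[\S9]{Zelevinsky} and \cite[\S3]{LRS}. The irreducible characters $\chi^\llambda$ of all the groups $GL_n$ are indexed by the finitely supported families $\llambda=(\lambda(U))$ of partitions, where $U$ runs over the cuspidal characters. The map $\chi^\llambda\mapsto\prod_Us_{\lambda(U)}(X_U)$ is a ring isomorphism from $\Cl$ to a tensor product of rings of symmetric functions. Write $\chi^{U,\lambda}$ when the family is supported at a single $U$. The cuspidal characters of $GL_1$ are the characters $U$ of $\FF_q^\times$, and for these $\chi^{U,(m)}=U\circ\det$ on $GL_m$. The Steinberg character $\chi^{\one,(1^m)}$ has degree $q^{\binom m2}$ and vanishes on all other unipotent elements.

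From now on, $\llambda$ and $\nnu$ denote families supported on $\Gamma$. Every irreducible character factors uniquely as
\begin{equation}\label{splitting}
\chi=\chi^\llambda*\chi',
\end{equation}
where $\chi'$ is an irreducible character whose family is supported off $\Gamma$.

\subsection{Degrees}
Put $\pi_m=\prod_{i=1}^m(q^i-1)$, so that $|GL_m|=q^{\binom m2}\pi_m$. For a class function $\psi$ on $GL_m$, set $\rho(\psi)=\psi(1)/\pi_m$. Taking $g=1$ in \eqref{product} shows that $\rho$ is a ring homomorphism on $\Cl$. For $U\in\Gamma$ it sends $\chi^{U,(m)}$ to $1/\pi_m$, which is the value of \eqref{rho} on $h_m$. Hence $\rho(\chi^\llambda)=\rho(s_\llambda)$. Note also that
\begin{equation}\label{degree}
\chi(1)/|GL_n|=q^{-\binom n2}\rho(\chi).
\end{equation}

\subsection{Chains of submodules}
Let $M$ be a finite module of type $\mu$ over a discrete valuation ring whose residue field has $Q$ elements. Then
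\begin{equation}\label{chains}
\sum_{0=M_0\subseteq M_1\subseteq\cdots\subseteq M_N=M}\ \prod_{i=1}^Nx_i^{\operatorname{length}(M_i/M_{i-1})}=\HL_\mu(Q)(x_1,\ldots,x_N).
\end{equation}
This is a standard consequence of the theory of Hall polynomials \cite[Chapters II--III]{Macdonald}. See also \cite[\S2.1]{Ram}, where $F_g$ appears as the invariant flag generating function of $g$.

\section{Character values and character sums}\label{values}

\subsection{Values on the elements of given rank and determinant}
Let $Z_{r,\alpha}$ be the sum of $t^{-1}$ over all $t\in GL_n$ with $\rk(t)=r$ and $\det(t)\in\alpha D$. For a subspace $W$, let $G_W$ be its pointwise stabilizer, and put
\[
Z'_{j,\alpha}=\sum_{\operatorname{codim}W=j}\ \sum_{\substack{t\in G_W\\ \det(t)\in\alpha D}}t^{-1}.
\]
Special cases of the next result were found by other arguments in \cite{Hildebrand,LRS,HLR,LM}.

\begin{proposition}\label{eigenvalues}
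If $\chi=\chi^\llambda*\chi'$ is an irreducible character of $GL_n$, factored as in \eqref{splitting}, then
\[
\normchi(Z'_{j,\alpha})=\frac{q^{\binom j2+j(n-j)}}{|\Gamma|}\sum_{U\in\Gamma}U(\alpha)^{-1}s^*_{(j)}(\lambda(U))
\qquad\text{and}\qquad
\normchi(Z_{r,\alpha})=\omega_{r,\alpha}(\llambda).
\]
\end{proposition}

\begin{proof}
Fix $W$ of codimension $j$ and fix $U\in\Gamma$. By Frobenius reciprocity,
\[
\sum_{t\in G_W}U(\det t)\chi(t^{-1})=|G_W|\cdot M,
\]
where $M$ is the multiplicity of $\chi$ in the character induced from $U\circ\det$ on $G_W$. The group $G_W$ is normal in the stabilizer of $W$, with quotient $GL(W)$. Inducing in two stages, we find that the induced character is $\mathrm{Reg}*\chi^{U,(j)}$, where $\mathrm{Reg}=\sum_\psi\psi(1)\psi$ is the regular character of $GL_{n-j}$.

By Pieri's rule, $M$ is the sum of $\psi(1)$ over the irreducible characters $\psi$ obtained from $\chi$ by removing a horizontal strip of size $j$ from $\lambda(U)$. Since $\rho$ is multiplicative,
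\[
M=\pi_{n-j}\,\rho(\chi)\,s^*_{(j)}(\lambda(U)).
\]
There are $\pi_n/(\pi_j\pi_{n-j})$ choices of $W$, each with $|G_W|=q^{\binom j2+j(n-j)}\pi_j$, and $\chi(1)=\pi_n\rho(\chi)$. The first formula follows, because $|\Gamma|^{-1}\sum_UU(\alpha)^{-1}U(\det t)$ is the indicator of the condition $\det(t)\in\alpha D$.

Counting subspaces of $V^t$ gives $Z'_{j,\alpha}=\sum_{i\le j}\qbin{n-i}{j-i}Z_{i,\alpha}$. By $q$-binomial inversion,
\[
Z_{r,\alpha}=\sum_{j\le r}(-1)^{r-j}q^{\binom{r-j}2}\qbin{n-j}{r-j}Z'_{j,\alpha},
\]
which gives the second formula.
\end{proof}

\subsection{The values as polynomials}
The functions $s^*_\nu$ are factorial Schur functions, and the next lemma is the Schur case of a result of Okounkov \cite{Okounkov}. We prove it in order to fix the normalization.

\begin{lemma}\label{interpolation}
Let $\lambda$ and $\nu$ have at most $n$ parts, and put $x_i=q^{\lambda_i-i+1}$ for $1\le i\le n$. For fixed $\nu$, the number $s^*_\nu(\lambda)$ is given by a symmetric polynomial in $x_1,\ldots,x_n$ whose part of top degree is $q^{-\ct(\nu)}s_\nu(x)$. Moreover
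\begin{equation}\label{one-box}
s^*_{(1)}(\lambda)=(q-1)\sum_{a\in\lambda}q^{\ct(a)}.
\end{equation}
\end{lemma}

\begin{proof}
Put $l_i=\lambda_i+n-i$, $m_j=\nu_j+n-j$ and $y_i=q^{l_i}=q^{n-1}x_i$. The Jacobi--Trudi identity gives $\rho(s_{\lambda/\nu})=\det\big(\rho(h_{l_i-m_j})\big)$. For all $l,m\ge0$ we have
\[
\rho(h_{l-m})/\rho(h_l)=q^{-\binom m2}\prod_{a=0}^{m-1}(q^l-q^a),
\]
both sides being zero when $l<m$. Dividing the determinant for $\nu$ by the determinant for the empty partition gives
\[
s^*_\nu(\lambda)=q^{-\sum_j\left(\binom{m_j}2-\binom{n-j}2\right)}\cdot
\frac{\det\big(\prod_{a=0}^{m_j-1}(y_i-q^a)\big)}{\det\big(y_i^{\,n-j}\big)}.
\]
The fraction is a symmetric polynomial with top part $s_\nu(y)=q^{(n-1)|\nu|}s_\nu(x)$. The sum in the exponent equals $\ct(\nu)+(n-1)|\nu|$. This proves the first assertion.

In particular, $s^*_{(1)}$ is $\sum_ix_i$ plus a constant. It vanishes on the empty partition, so it equals $\sum_i(q^{\lambda_i-i+1}-q^{1-i})$, which is \eqref{one-box}.
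\end{proof}

\subsection{Summing out the other cuspidal characters}
Define
\[
E=\sum_\chi\rho(\chi)\chi,\qquad T=\sum_\llambda\rho(s_\llambda)\chi^\llambda,\qquad E'=\sum_{\chi'}\rho(\chi')\chi',
\]
where $\chi$ runs over the irreducible characters of all the groups $GL_m$, and $\chi'$ over those supported off $\Gamma$. By \eqref{splitting} we have $E=T*E'$. By \eqref{degree}, the component of $E$ on $GL_m$ is $q^{\binom m2}$ times the indicator of the identity. Therefore
\begin{equation}\label{E-product}
(E*\psi)(g)=\sum_{W\subseteq V^g}q^{\binom{\dim W}2}\,\psi(g|_{V/W}).
\end{equation}

\begin{proposition}\label{sums}
For every $g\in GL_n$,
\[
\sum_{|\llambda|=n}\chi^\llambda(g)\,s_\llambda=F^\Gamma_g
\qquad\text{and}\qquad
\sum_{|\llambda|\le n}(\chi^\llambda*E')(g)\,s_\llambda=A^\Gamma_g.
\]
\end{proposition}

\begin{proof}
Let $P_{k,U}\in\Cl$ correspond to $p_k(X_U)$, and let $K=\sum_\llambda\chi^\llambda s_\llambda$, a class function with values in symmetric functions. With products and exponentials taken for $*$, the Cauchy identity reads
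\begin{equation}\label{Cauchy}
K=\prod_{U\in\Gamma}\prod_{x\in X_U}\Big(\sum_{m\ge0}\chi^{U,(m)}x^m\Big)
=\exp\Big(\sum_{U\in\Gamma}\sum_{k\ge1}\frac{P_{k,U}\,p_k(X_U)}k\Big).
\end{equation}

Restrict to finitely many variables $x_1,\ldots,x_N$, with $x_i\in X_{U_i}$. By \eqref{product}, $K(g)$ is a sum over the $g$-stable chains $0=V_0\subseteq\cdots\subseteq V_N=V$, and a chain has weight
\[
\prod_i x_i^{\dim(V_i/V_{i-1})}\,U_i\big(\det g|_{V_i/V_{i-1}}\big).
\]
A stable subspace is the direct sum of its intersections with the primary components of $V$, so this sum factors over those components. In the $\varphi$-primary component, a subquotient of length $b$ has dimension $db$ and determinant $\delta_\varphi^b$. By \eqref{chains}, that component contributes $\HL_{\mu(\varphi)}(q^d)$ evaluated at the variables $U_i(\delta_\varphi)x_i^d$. Thus $K(g)=F^\Gamma_g$.

The second sum is the value at $g$ of $K*E'=E*K*T^{-1}$. We first compute $(E*K)(g)$. Every subspace $W$ in \eqref{E-product} lies in the $(x-1)$-primary component, on which $g$ acts by a unipotent element $u$. So $(E*K)(g)$ is obtained from the product $F_g^\Gamma$ by replacing the factor $K(u)$ with $(E*K)(u)$. On unipotent elements, $E$ agrees with
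\[
\St=\sum_{m\ge0}\chi^{\one,(1^m)}=\exp\Big(-\sum_{k\ge1}(-1)^k\frac{P_{k,\one}}k\Big).
\]
Hence $(E*K)(u)=(\St*K)(u)$. By \eqref{Cauchy}, this is $K(u)$ with $p_k(X_\one)$ replaced by $p_k(X_\one)-(-1)^k$.

Finally, $T$ is obtained from \eqref{Cauchy} by setting $p_k(X_U)=\rho(p_k)$. Multiplying $E*K$ by $T^{-1}$ therefore replaces every $p_k(X_U)$ with $p_k(X_U)-\rho(p_k)$. The result is $A^\Gamma_g$.
\end{proof}

\section{Proofs of Theorems~\ref{shortest}--\ref{q-Hurwitz}}\label{proofs}

\subsection{Proof of Theorem~\ref{general}}
Let $Z_1,\ldots,Z_\ell$ be central elements such that $\prod_i\normchi(Z_i)$ is a function $\Omega(\llambda)$ of the first factor in \eqref{splitting}. By \eqref{degree}, the sum in Proposition~\ref{Frobenius} equals
\begin{equation}\label{master}
q^{-\binom n2}\sum_{|\llambda|\le n}\Omega(\llambda)\,\rho(s_\llambda)\,(\chi^\llambda*E')(g).
\end{equation}
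Take $Z_i=Z_{r_i,\alpha_i}$. Then Propositions~\ref{eigenvalues} and~\ref{sums} turn \eqref{master} into \eqref{general-formula}.

Now suppose that $\sum_ir_i=r=\rk(g)$. Rank is subadditive. So if $g=t_1\cdots t_\ell$ and each $t_i$ fixes a subspace $W_i$ of codimension $r_i$ pointwise, then $\rk(t_i)=r_i$ and $W_i=V^{t_i}$. We may therefore take $Z_i=Z'_{r_i,\alpha_i}$ instead.

By Proposition~\ref{eigenvalues} and Lemma~\ref{interpolation}, $\Omega$ is then a polynomial of degree at most $r$ in the variables $q^{\lambda_i(U)-i+1}$, symmetric in the $n$ variables belonging to each $U$. Since $\ct((r_i))=\binom{r_i}2$, its part of degree $r$ is $q^{\sum_ir_i(n-r_i)}H$. By Lemma~\ref{interpolation} and induction on the degree, there are constants $b_\nnu$ such that, for all $|\llambda|\le n$,
\[
\Omega(\llambda)=\sum_{|\nnu|\le r}b_\nnu\prod_{U\in\Gamma}s^*_{\nu(U)}(\lambda(U)),
\qquad\text{with}\quad
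b_\nnu=q^{\sum_ir_i(n-r_i)+\ct(\nnu)}\langle s_\nnu,H\rangle\ \text{ when }|\nnu|=r.
\]
The skew Cauchy identity says that $\sum_\llambda\rho(s_{\llambda/\nnu})\chi^\llambda=\chi^\nnu*T$. Since $T*E'=E$, the sum \eqref{master} becomes
\[
q^{-\binom n2}\sum_{|\nnu|\le r}b_\nnu\,(E*\chi^\nnu)(g).
\]
By \eqref{E-product}, $(E*\chi^\nnu)(g)$ vanishes when $|\nnu|<r$. When $|\nnu|=r$, it equals
\[
q^{\binom{n-r}2}\chi^\nnu(\bar g)=q^{\binom{n-r}2}\langle F^\Gamma_{\bar g},s_\nnu\rangle .
\]
This gives \eqref{general-shortest}, because
\[
-\binom n2+\binom{n-r}2+\sum_ir_i(n-r_i)=\binom r2-2\sum_i\binom{r_i}2 .
\]

\subsection{Proof of Theorems~\ref{shortest} and~\ref{all-lengths}}
Take $D=\FF_q^\times$, so that $\Gamma$ is trivial, and take all $r_i=1$. Then $\omega_{1,\alpha}=q^{n-1}s^*_{(1)}-[n]_q$, and Theorem~\ref{all-lengths} follows from \eqref{general-formula} and \eqref{one-box}. When $\ell=r$ we have $H=h_1^r$ and $\langle s_\lambda,H\rangle=f^\lambda$, so \eqref{general-shortest} is the first formula of Theorem~\ref{shortest}.

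In the squarefree case $F_{\bar g}=p_\mu$. The irreducible character of $\Symm_r$ indexed by $\lambda$ has value $\langle p_\mu,s_\lambda\rangle$ on cycle type $\mu$, and normalized value $\ct(\lambda)$ on the sum of all transpositions \cite[I.7, Example 7]{Macdonald}. Proposition~\ref{Frobenius} gives $r!\,t(\mu,k)=\sum_\lambda f^\lambda\langle p_\mu,s_\lambda\rangle\ct(\lambda)^k$. Hence
\begin{equation}\label{Hurwitz-series}
\sum_{\lambda\vdash r}f^\lambda q^{\ct(\lambda)}\langle p_\mu,s_\lambda\rangle=r!\sum_{k\ge0}t(\mu,k)\frac{(\log q)^k}{k!},
\end{equation}
which proves \eqref{log-q}.

\subsection{Proof of Theorem~\ref{q-Hurwitz}}
For $J\subseteq\{1,\ldots,m\}$, let $\mu_J=(\mu_j)_{j\in J}$. Let $\eta(J)$ be the right side of \eqref{Hurwitz-series} for the cycle type $\mu_J$, and let $\eta^\circ(J)$ be the same expression with $t^\circ$ in place of $t$.

For $I\subseteq\{1,\ldots,r\}$, a \emph{matched partition} of $(I,J)$ is a set of pairs $(I_b,J_b)$ such that the $I_b$ partition $I$, the $J_b$ partition $J$, and $|I_b|=|\mu_{J_b}|$ for all $b$. A factorization into transpositions is a shuffle of transitive factorizations, one on each orbit of the group that it generates. Therefore
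\begin{equation}\label{exponential}
\big[\,|I|=|\mu_J|\,\big]\,\eta(J)=\sum_{\text{matched partitions of }(I,J)}\ \prod_b\eta^\circ(J_b).
\end{equation}
The choice of the sets $I_b$ accounts for the multinomial coefficient $|\mu_J|!/\prod_b|\mu_{J_b}|!$.

Apply \eqref{general-shortest} with $D=\{1\}$ and all $r_i=1$. In this case
\[
F^\Gamma_{\bar g}=\prod_{j=1}^m\sum_UU(\delta_{\varphi_j})\,p_{\mu_j}(X_U),
\qquad
H=(q-1)^{-r}\prod_{i=1}^r\sum_UU(\alpha_i)^{-1}h_1(X_U).
\]
Expanding these products assigns a character $U$ to each index $i$ and to each index $j$. Let $I_U$ and $J_U$ be the sets of indices that receive $U$, and abbreviate $\alpha_I=\prod_{i\in I}\alpha_i$ and $\delta_J=\prod_{j\in J}\delta_{\varphi_j}$. By \eqref{Hurwitz-series}, the alphabet $X_U$ contributes $U(\delta_{J_U}/\alpha_{I_U})$ times the left side of \eqref{exponential} for $(I_U,J_U)$.

Substituting \eqref{exponential} gives a sum over the matched partitions of $(\{1,\ldots,r\},\{1,\ldots,m\})$, with a character $U$ chosen independently for each pair. The sum of $U(\delta_{J_b}/\alpha_{I_b})$ over $U$ is $q-1$ if $\alpha_{I_b}=\delta_{J_b}$, and is zero otherwise. So for any determinants $\alpha_i$, the number of factorizations is
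\begin{equation}\label{nongeneric}
\frac{q^{\binom r2}}{(q-1)^r}\sum_{\substack{\text{matched partitions with}\\ \alpha_{I_b}=\delta_{J_b}\text{ for all }b}}\ \prod_b\big((q-1)\,\eta^\circ(J_b)\big).
\end{equation}
Under the assumption of the theorem, only the partition with a single pair remains, and this gives \eqref{q-Hurwitz-formula}.

\section{Proof of Theorem~\ref{orbits}}\label{orbit-proofs}

For part (i) we show that the size of every orbit has a large divisor. The idea of deducing transitivity from a divisibility forced by ramification comes from Chen's work on Markoff triples \cite{Chen}, where the Hurwitz spaces are curves. Here they have higher dimension, and we use a grading like the one carried by the Lyashko--Looijenga map \cite{Bessis}.

Put $e=[n]_q$, which is the order of $c$ modulo scalars. Fix a sequence of $n$ determinants with product $\det(c)$. By \cite{LRS}, or by Theorem~\ref{q-Hurwitz}, it occurs in $e^{n-1}$ factorizations. The pure braid group permutes these; let $\OO$ be one of its orbits. Recall that the full twist in $\Br_n$ conjugates every factor by $c^{\pm1}$, the sign being a matter of convention. Its $e$-th power therefore acts trivially.

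\subsection{A graded ring attached to an orbit}
Let $\Aff=\{x\in\CC^n:\sum_ix_i=0\}$, and let $\Aff^\circ$ be the open set on which the coordinates are distinct. Its fundamental group is the pure braid group, so $\OO$ defines a connected covering $Y^\circ\to\Aff^\circ$ of degree $|\OO|$. By the Riemann existence theorem \cite[XII, 5.1]{SGA1}, the finite coverings of a complex variety and the maps between them are algebraic.

Let $R$ be the integral closure of $S=\CC[\Aff]$ in the function field of $Y^\circ$, and let $Y=\operatorname{Spec}R$. Then $Y$ is normal, it is finite over $\Aff$, and it restricts to $Y^\circ$ over $\Aff^\circ$.

Let $\tau\in\CC^\times$ act on $\Aff$ by $x\mapsto\tau^ex$. The loop $\theta\mapsto\exp(2\pi i\theta)x$ represents the full twist, whose $e$-th power acts trivially on $\OO$. So the two pullbacks of $Y^\circ$ to $\CC^\times\times\Aff^\circ$, by the action and by the projection, have the same monodromy. The unique isomorphism between them that is the identity at $\tau=1$ lifts the action to $Y^\circ$. The lifted action extends to $Y$, because $\CC^\times\times Y$ is normal and $Y\to\Aff$ is finite.

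Thus $R$ is a graded ring. It is a finitely generated graded module of rank $|\OO|$ over $S$, a polynomial ring in $n-1$ variables of degree $e$. Its Hilbert series consequently has the form
\begin{equation}\label{Hilbert}
\Hilb(R;z)=\frac{N(z)}{(1-z^e)^{n-1}},\qquad N(z)\in\ZZ[z,z^{-1}],\qquad N(1)=|\OO|.
\end{equation}

\subsection{Fixed points of roots of unity}

\begin{lemma}\label{fixed-locus}
Let $\zeta\in\CC^\times$ have order $a$ dividing $e$. Then its fixed locus in $Y$ satisfies
\[
\dim Y^\zeta\le\#\{1\le j\le n-1:\ a\text{ divides }[j]_q\}.
\]
\end{lemma}

\begin{proof}
Write $\zeta=\exp(2\pi ik/e)$. It acts trivially on $\Aff$, and it acts on the fiber $\OO$ as the $k$-th power of the full twist. So it is the deck transformation of $Y^\circ$ given by conjugation by $\gamma=c^{\pm k}$.

The element $\gamma\in\FF_{q^n}^\times$ has order $a$ modulo $\FF_q^\times$, so $\gamma^{q-1}$ has order $a$. Let $d=[\FF_q(\gamma):\FF_q]$. Then $d$ divides $j$ if and only if $\gamma^{q^j-1}=1$, that is, if and only if $a$ divides $[j]_q$. The bound to be proved is therefore $n/d-1$.

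Let $y\in Y^\zeta$ lie over $x\in\Aff$. Suppose that the coordinates of $x$ take $b$ distinct values, with multiplicities $m_1,\ldots,m_b$. Choose disjoint small discs around these values, and let $B\subset\Aff$ be the neighborhood of $x$ in which each coordinate stays in its disc. Let $B_y$ be the connected component of the preimage of $B$ that contains $y$. It is a connected normal complex space, so it remains connected when a nowhere dense analytic subset is removed \cite[Chapter 7, \S4]{GR}. Thus $B_y\cap Y^\circ$ is nonempty and connected. It is preserved by $\zeta$, since $\zeta$ fixes $y$. Choose a point $y'$ in it, lying over $x'$. Then some loop in $B\cap\Aff^\circ$ based at $x'$ carries $y'$ to $\zeta y'$.

A path in $\Aff^\circ/\Symm_n$ from the base point to $x'$ identifies the fiber over $x'$ with a set of factorizations $c=t_1\cdots t_n$. Conjugation by $\gamma$ commutes with the Hurwitz moves, so $\zeta$ still acts on this set by conjugation by $\gamma$. Choose the path so that the points in each disc come from consecutive strands, and the loops in $B\cap\Aff^\circ$ become braids in the standard subgroup $\Br_{m_1}\times\cdots\times\Br_{m_b}$.

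Let $w_1,\ldots,w_b$ be the products of the corresponding blocks of consecutive factors of $y'$. Braids in this subgroup do not change the $w_i$, and one of them carries $y'$ to its conjugate by $\gamma$. Hence $\gamma$ commutes with every $w_i$.

We have $\rk(w_i)\le m_i$ and $\sum_i\rk(w_i)\ge\rk(c)=n$, so $\rk(w_i)=m_i$ for all $i$. Since $V^{w_i}$ is an $\FF_q(\gamma)$-subspace of $V$, it follows that $d$ divides each $m_i$. Therefore $b\le n/d$. So the image of $Y^\zeta$ lies in a finite union of subspaces of $\Aff$ of dimension at most $n/d-1$. The map $Y\to\Aff$ is finite, and the lemma follows.
\end{proof}

The next lemma is standard for graded rings.

\begin{lemma}\label{poles}
At a root of unity $\zeta$, the series $\Hilb(R;z)$ has a pole of order at most $\dim Y^\zeta$.
\end{lemma}

\begin{proof}
The set $Y^\zeta$ is nonempty, since the connected group $\CC^\times$ fixes each point of the finite fiber over $0$. We prove the bound for every finitely generated graded $R$-module $M$, by induction on $\dim M$. By a prime filtration, we may assume that $M=R/\mathfrak p$ for a homogeneous prime $\mathfrak p$.

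If $\zeta$ acts trivially on $M$, then $\operatorname{Spec}M\subseteq Y^\zeta$, and every pole of $\Hilb(M;z)$ has order at most $\dim M\le\dim Y^\zeta$. Otherwise $M$ contains a nonzero homogeneous element $f$ with $\zeta^{\deg f}\ne1$. Then
\[
\Hilb(M;z)=\Hilb(M/fM;z)/(1-z^{\deg f}),
\]
and the induction hypothesis applies to $M/fM$.
\end{proof}

\subsection{Proof of Theorem~\ref{orbits}(i)}
Let $e_j=\gcd(e,[j]_q)=[\gcd(j,n)]_q$, and consider the monic integer polynomial
\[
Q(z)=\prod_{j=1}^{n-1}\frac{z^e-1}{z^{e_j}-1}.
\]
Its roots are $e$-th roots of unity. At a root of order $a$, it vanishes to order $\#\{1\le j\le n-1: a\nmid[j]_q\}$. By \eqref{Hilbert} and Lemmas~\ref{fixed-locus} and~\ref{poles}, $N(z)$ vanishes there to at least the same order. Hence $Q$ divides $N$ in $\ZZ[z,z^{-1}]$. Setting $z=1$ shows that
\[
\frac{e^{n-1}}{e_1\cdots e_{n-1}}\quad\text{divides}\quad|\OO|.
\]
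The orbit sizes add up to $e^{n-1}$, so there are at most $e_1\cdots e_{n-1}$ orbits.

If $n$ is prime then every $e_j$ is $1$, and there is a single orbit. Hurwitz moves preserve the multiset of determinants and can put the determinants in any order, so the last assertion of (i) follows.

\subsection{Proof of Theorem~\ref{orbits}(ii)}
We use the lifting invariant of Serre and Fried \cite{Serre,Fried}. Each $t\in GL_2(\FF_4)$ can be written uniquely as $(\det t)^2s$ with $s$ in $SL_2(\FF_4)$, which is the alternating group $\mathfrak A_5$. When $\det(t)\ne1$, comparing eigenvalues shows that $t$ is a reflection exactly when $s$ has order $3$. The component $\sigma$ of $c$ in $SL_2(\FF_4)$ has order $5$.

Fix determinants $\alpha_1,\ldots,\alpha_\ell\ne1$ with product $\det(c)$; there are $(2^\ell-(-1)^\ell)/3>0$ choices. The reflection factorizations of $c$ with these determinants correspond bijectively to the factorizations $\sigma=s_1\cdots s_\ell$ into elements of order $3$.

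An element $s$ of odd order in $\mathfrak A_5$ has a unique lift $\hat s$ of odd order in the double cover $SL_2(\FF_5)$. This lift is compatible with conjugation, so the sign in
\[
\hat s_1\cdots\hat s_\ell=\pm\hat\sigma
\]
is unchanged by Hurwitz moves. It remains to see that both signs occur.

The group $SL_2(\FF_5)$ has order $120$, and its $20$ elements of order $3$ form one class. Its irreducible characters that are nonzero both on this class and on $\hat\sigma$ have the following values $(\chi(1),\chi(\hat s),\chi(\hat\sigma))$:
\[
(1,1,1),\quad(4,1,-1);\qquad\qquad(2,-1,\tau_1),\quad(2,-1,\tau_2),\quad(4,1,-1),
\]
where $\tau_1+\tau_2=-1$. The central element $-1$ acts trivially in the first two and by $-1$ in the last three. By Proposition~\ref{Frobenius}, the number of factorizations with sign $\pm$ is
\[
\frac{20^\ell}{120}\Big(1-4^{1-\ell}\pm\big((-2)^{1-\ell}-4^{1-\ell}\big)\Big).
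\]
For $\ell\ge3$ the bracket is at least $1-\frac1{16}-\frac14-\frac1{16}>0$, so both signs occur. For example, when $\ell=3$ the $125$ factorizations split as $75+50$. This completes the proof.

\section{Remarks and open questions}\label{remarks}

\subsection{Special cases}
Suppose that $n\ge2$ and that $g$ has irreducible characteristic polynomial. Then
\[
F_g=p_n=\sum_{k=0}^{n-1}(-1)^ks_{(n-k,1^k)},\qquad A_g=p_n+\frac{(-1)^n}{q^n-1}.
\]
The sum in Theorem~\ref{all-lengths} has $n+1$ terms, which are the terms of the first explicit formula in \cite[Theorem 1.2]{LRS}. For positive ranks $r_1+\cdots+r_\ell=n$ and trivial $\Gamma$, the hook $(n-k,1^k)$ has content sum $\binom n2-nk$ and has coefficient $\binom{\ell-1}k$ in $H$. So \eqref{general-shortest} reduces to $q^{\sum_i(r_i-1)(n-r_i)}(q^n-1)^{\ell-1}$, which is \cite[Theorem 4.2]{HLR}.

If instead $g$ is a single unipotent Jordan block of size $n$, then $F_{\bar g}=h_{n-1}$, and Theorem~\ref{shortest} gives $q^{(n-1)(n-2)}$ shortest factorizations. For $GL_4(\FF_2)$ this is the value $64$ reported in \cite[\S6.4]{LRS}.

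\subsection{Character varieties}\label{character-varieties}
Factorizations with factors in prescribed conjugacy classes also arise in counting points on character varieties. Generating functions for these counts are given by Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} and by Letellier \cite{Letellier} for generic tuples of classes, and by Scognamiglio \cite{Scognamiglio} for semisimple classes that need not be generic. Their results overlap with Theorem~\ref{general}, which assumes neither genericity nor semisimplicity.

Character sums weighted by $q^{\ct(\lambda)}$, of the kind that lies behind Theorem~\ref{q-Hurwitz}, occur in the count of generic wild character varieties by Hausel, Mereb and Wong \cite{HMW}. There the weight comes from a central element of the Yokonuma--Hecke algebra.

\subsection{Hurwitz orbits}
The loss in Theorem~\ref{orbits}(i) for composite $n$ comes from the intermediate fields $\FF_q(\gamma)$ in Lemma~\ref{fixed-locus}. For $n=4$ the bound is $q+1$ orbits.

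\begin{question}
For composite $n$, is the pure braid group transitive on the shortest reflection factorizations of a Singer cycle with given determinants?
\end{question}

\begin{question}
Is $GL_2(\FF_4)$ the only group in which \cite[Conjecture 6.1]{LRS} fails?
\end{question}

\end{document}
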